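\documentclass[12pt]{article}

\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Cusp Excursions from Submanifolds of Small Codimension in Rank One Homogeneous Spaces}
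\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a cusped complex, quaternionic or octonionic hyperbolic manifold of finite volume, Sullivan's logarithm law and the underlying Khintchine type theorem hold on every $C^2$ hypersurface of the boundary. We also compute the Hausdorff dimension of the set of points on the hypersurface whose geodesics enter the cusps at a small linear rate. Neither curvature nor arithmeticity is assumed. As an application, we obtain Khintchine and Jarn\'ik-Besicovitch theorems on hypersurfaces in Heisenberg groups.
\end{abstract}

\section{Introduction and main results}\label{intro}
\subsection{Introduction}
Sullivan's logarithm law \cite{Su} states that almost every geodesic ray $c(t)$ in a non-compact real hyperbolic manifold of finite volume and dimension $Q+1$ satisfies
$$\limsup_{t\to\infty}\frac{\dist(c(t),c(0))}{\log t}=\frac1Q.$$
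It follows from a Khintchine type theorem on the approximation of boundary points by parabolic points. Kleinbock and Margulis \cite{KM2} extend both statements to all locally symmetric spaces of finite volume, and Hersonsky and Paulin \cite{HP} relate the complex hyperbolic case to rational approximation in the Heisenberg group. The rays which enter the cusps at a linear rate form a null set. Its Hausdorff dimension is computed by Meli\'an and Pestana \cite{MP} in constant curvature, and is studied by Zheng \cite{Z} in the other rank one spaces.

A harder problem arises when the endpoint of the ray is confined to a submanifold $\M$ of the boundary. Its Euclidean model is Diophantine approximation on manifolds. There one assumes that $\M$ is curved, and proves Khintchine's theorem together with a dimension formula for exponents near the generic one \cite{BDV,B,H,BY}. Beresnevich, Ghosh, Simmons and Velani \cite{BGSV} initiate the corresponding theory for Kleinian groups, and they propose a conjectural version of the logarithm law on submanifolds. The same question can be asked in every rank one space.

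Two kinds of partial results are available. The disjointness of horoballs, or a simplex lemma, gives extremality and upper bounds \cite{BGSV,KS}; see \cite{dS} for extremality in flag varieties. For a submanifold of codimension $m$, this method bounds the $\limsup$ above by $1/(Q-m)$ instead of $1/Q$, and it gives no lower bound. On the other hand, Ratner's theorem yields the equidistribution of expanding translates of suitable curves \cite{Sh,PY}. It provides no rate, so it says nothing about a target which shrinks with time. Polynomial rates have recently been found for certain non-horospherical unipotent groups under arithmetic hypotheses on the lattice \cite{LM,LMW,LY}.

In this paper, we settle the question for hypersurfaces in all rank one spaces other than the real hyperbolic ones, and for some submanifolds of higher codimension. The answer differs from the Euclidean and real hyperbolic ones in that \emph{no curvature is needed}. Every $C^2$ hypersurface obeys the logarithm law, for every non-uniform lattice, including the non-arithmetic lattices in $\SU(d,1)$. We also obtain a Jarn\'ik-Besicovitch formula for small rates. To our knowledge, these results are new already for surfaces in the three dimensional Heisenberg group.

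The proof rests on an equidistribution theorem with an exponential rate. Since the geodesic flow has two expansion rates, an expanded piece of $\M$ looks like an orbit of a subgroup which contains the center of the horospherical group. Let $q$ be the dimension of this center. A commutator identity shows that the average of a high horizontal derivative over a central ball of radius $L$ has variance $O(L^{-q})$, however small the spectral gap may be. Transferring this bound from the Haar measure to the expanded submanifold costs a factor $L^m$. For a hypersurface in the complex case we have $m=q$, and the two factors cancel exactly. We gain a small power of $L$ by proving that different sheets of the expanded submanifold cannot stay close to each other. No closing lemma and no projection theorem is involved.

Playing a variance bound against a dimension bound is an idea of Venkatesh \cite{V}, used in this form in \cite{LM,LMW}, and the passage from almost invariance to equidistribution is in the spirit of \cite{EMV}. The commutator identity is a quantitative form of the Mautner phenomenon. The Borel-Cantelli argument follows \cite{KM2}. For the Riemannian dimension, we cut non-conformal boxes into cubes as in \cite{Z} (see also \cite{BTW}), and we use an energy argument of the type in \cite{PR}.

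\subsection{Main results}
Let $G$ be a connected linear simple Lie group of real rank one which is not locally isomorphic to any $\SO(d,1)$. Let $\Gamma$ be a lattice in $G$, and let $\mu_X$ be the invariant probability measure on $X=G/\Gamma$. Fix a Cartan involution $\theta$ with maximal compact subgroup $K$. Let $a_t=\exp(tH_0)$, where $\theta H_0=-H_0$ and the eigenspace decomposition of $\ad H_0$ is
$$\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2.$$
We put $p=\dim\g_1$, $q=\dim\g_2$ and $Q=p+2q$. The pair $(p,q)$ equals $(2d-2,1)$ for $\SU(d,1)$, $(4d-4,3)$ for $\Sp(d,1)$ and $(8,7)$ for $F_4^{-20}$, where $d\geq2$.

Let $\|\cdot\|$ be the Euclidean norm on $\g$ given by $\theta$ and the Killing form, scaled so that $\|[Y,Y']\|\leq\|Y\|\|Y'\|$. On the group $N=\exp(\g_1\oplus\g_2)$ we define
$$|\exp(Y+Z)|=\max\{\|Y\|,\|Z\|^{1/2}\}\quad(Y\in\g_1,\ Z\in\g_2),\qquad\dist_N(n,n')=|n'n^{-1}|.$$
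Then $\dist_N$ is a metric, equivalent to the Cygan and Carnot-Carath\'eodory metrics. We write $\dim_N$ for the Hausdorff dimension in this metric, and $\dim_H$ for the Hausdorff dimension in a right-invariant Riemannian metric on $N$.

Normalize the metric of $K\backslash G$ so that $t\mapsto Ka_t$ has unit speed, and let
$$\ell(g)=\dist(Kg,K),\qquad\Delta(g\Gamma)=\min_{g'\in g\Gamma}\ell(g').$$
For a fixed $g$, the geodesics $t\mapsto Ka_tng$ $(n\in N)$ issue from one boundary point, and their endpoints identify $N$ with the rest of the boundary.

\begin{definition}
An embedded $C^2$ submanifold $\M\subset N$ has \emph{small codimension} if its codimension $m$ satisfies
$$1\leq m\leq\min\{q,p/2\}.$$
We denote by $\mu$ the Riemannian volume on $\M$.
\end{definition}

Every $C^2$ hypersurface has small codimension. Our first result is the Khintchine-Sullivan theorem on such submanifolds.

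\begin{theorem}\label{thmK}
Let $\Gamma$ be non-uniform, $x\in X$, and let $\M$ have small codimension. For any sequence $h_k\in[0,\infty]$, the set
$$\{n\in\M:\Delta(a_knx)\geq h_k\text{ for infinitely many }k\in\mathbb N\}$$
is $\mu$-null if $\sum_ke^{-Qh_k}<\infty$, and is $\mu$-conull otherwise. In particular,
$$\limsup_{t\to\infty}\frac{\Delta(a_tnx)}{\log t}=\frac1Q\quad\text{for $\mu$-almost every }n\in\M.$$
\end{theorem}

\begin{remark}
For $\SU(d,1)$ with $d\geq2$ and $\Sp(d,1)$ with $d\geq3$, the hypothesis reads $m\leq q$, and it cannot be weakened. Indeed, let $\Gamma$ be the lattice defined over the Gaussian or the Hurwitz integers, let $x=e\Gamma$, and let $\M$ be the intersection of $N$ with the standard copy of $\SU(d-1,1)$ or $\Sp(d-1,1)$. Then $m=q+1$. The geodesics stay in a totally geodesic subspace of finite volume, and the logarithm law of that subspace gives $1/(Q-m)$. The same example with $m=1$ explains why $\SO(d,1)$ is excluded.
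\end{remark}

\begin{definition}
For $\gamma\geq0$ and $x\in X$, we define
$$E_\gamma=\Big\{n\in N:\limsup_{t\to\infty}\frac{\Delta(a_tnx)}t\geq\gamma\Big\}.$$
\end{definition}

\begin{theorem}\label{thmJ}
Let $\Gamma$ be non-uniform. There exists $\gamma_0>0$, depending only on $G$ and $\Gamma$, such that for any $x\in X$, any non-empty $\M$ of small codimension $m$ and any $0\leq\gamma\leq\gamma_0$,
$$\dim_N(E_\gamma\cap\M)=Q-m-Q\gamma,\qquad\dim_H(E_\gamma\cap\M)=\dim\M-\frac{Q\gamma}2.$$
\end{theorem}

\begin{remark}
Some restriction on $\gamma$ is necessary, since the first expression is negative for $\gamma>1-m/Q$. We do not determine the best value of $\gamma_0$. The Riemannian codimension $Q\gamma/2$ agrees with the one given in \cite{Z} for the whole space, where the parameter is our $2\gamma$.
\end{remark}

Both theorems are deduced from the next one. We identify the tangent spaces of $N$ with $\g_1\oplus\g_2$ by right translations. A point $n\in\M$ is called \emph{characteristic} if $T_n\M+\g_1\neq\g_1\oplus\g_2$. The characteristic points form a closed $\mu$-null subset of $\M$ (Lemma \ref{char}). For a smooth function $f$ on $X$, we denote by $\|f\|_l$ the largest supremum norm of its derivatives of order at most $l$ along a fixed basis of $\g$.

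\begin{theorem}\label{thmE}
Let $\Gamma$ be any lattice in $G$. There exist $c>0$ and $l\in\mathbb N$, depending only on $G$ and $\Gamma$, with the following property. Let $x\in X$, let $\M$ have small codimension, and let $\phi$ be a Lipschitz function on $\M$ whose support is compact and contains no characteristic point. Then for all $t\geq0$ and all smooth $f$,
$$\int_\M\phi(n)f(a_tnx)\,d\mu(n)=\mu(\phi)\mu_X(f)+O_{\M,\phi,x}\big(e^{-ct}\|f\|_l\big).$$
\end{theorem}

Finally we give the arithmetic form of these results, in the setting of \cite{HP}. For $d\geq2$, the Heisenberg group and its Cygan distance are
$$\mathcal H_{2d-1}=\{(\zeta,v)\in\mathbb C^{d-1}\times\mathbb C:2\Re v=|\zeta|^2\},\quad d_{\rm Cyg}\big((\zeta,v),(\zeta',v')\big)=\big|v+\overline{v'}-\zeta\cdot\overline{\zeta'}\big|^{1/2}.$$
A point $r\in\mathcal H_{2d-1}$ is rational if $r\in\mathbb Q(i)^d$. Its height $H(r)$ is the least modulus of a non-zero $b\in\mathbb Z[i]$ with $br\in\mathbb Z[i]^d$. For a function $\psi:[1,\infty)\to(0,1]$, let $W(\psi)$ be the set of $\xi\in\mathcal H_{2d-1}$ such that
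$$d_{\rm Cyg}(\xi,r)<\frac{\psi(H(r))}{H(r)}\quad\text{for infinitely many rational points }r.$$
If $\psi(y)=y^{1-\tau}$, we denote this set by $W_\tau$.

\begin{theorem}\label{thmH}
Let $\M$ be any non-empty $C^2$ hypersurface in $\mathcal H_{2d-1}$.
\begin{enumerate}
\item If $\psi$ is non-increasing, then $W(\psi)\cap\M$ is null or conull in $\M$ according as the series $\sum_k\psi(k)^{2d}/k$ converges or diverges.
\item There exists $\tau_0=\tau_0(d)>1$ such that for $1<\tau<\tau_0$, the Hausdorff dimension of $W_\tau\cap\M$ is $2d/\tau-1$ in the Cygan distance, and $d-2+d/\tau$ in the Euclidean distance.
\end{enumerate}
\end{theorem}

Here is the plan of the paper. Section \ref{pre} collects standard facts. In section \ref{re}, Theorem \ref{thmE} is reduced to a statement about subgroups of $N$, Theorem \ref{thmU}. Section \ref{le} contains the two Lie theoretic ingredients, which are a transversality estimate and a variance estimate. We count close returns in section \ref{ret} and prove Theorem \ref{thmU} in section \ref{pfU}. Theorems \ref{thmK}, \ref{thmJ} and \ref{thmH} are proved in sections \ref{pfK}, \ref{pfJ} and \ref{pfH}.

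\section{Notation and prerequisites}\label{pre}
The letters $c$ and $C$ denote small and large positive constants, which may change from line to line. We write $A\ll B$ for $A\leq CB$, and $A\asymp B$ for $A\ll B\ll A$. Exponents depend only on $G$ and $\Gamma$. In statements involving $\M$, multiplicative constants may also depend on $\M$, on $x$, and on the compact set or the cutoff function under consideration.

Let $B(r)=\{n\in N:|n|\leq r\}$, so that $a_tB(r)a_{-t}=B(e^tr)$. Let $\pi:N\to\g_1$ be the homomorphism $\exp(Y+Z)\mapsto Y$. Put $N_-=\exp(\g_{-1}\oplus\g_{-2})$, let $G_0$ be the centralizer of $\{a_t\}$, and let $P=G_0N_-$. If $\omega$ represents the non-trivial Weyl element, then the Bruhat decomposition gives
$$G=P\sqcup P\omega P=NP\sqcup\omega P.$$
In particular, $N\setminus\{e\}\subset P\omega P$, and $N$ is an open subset of $G/P$.

A non-zero root vector and its image under $\theta$ generate a copy of $\mathfrak{sl}_2(\mathbb R)$ containing $H_0$. By the representation theory of $\mathfrak{sl}_2(\mathbb R)$, for non-zero $Z\in\g_{\pm2}$ and $W\in\g_{-1}$ the maps
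\begin{equation}\label{sl2}
\ad Z:\g_{\mp1}\to\g_{\pm1},\qquad(\ad Z)^2:\g_{\mp2}\to\g_{\pm2},\qquad(\ad W)^4:\g_2\to\g_{-2}
\end{equation}
are bijective. Using the Killing form, it follows from the first of these that for each non-zero linear form $\alpha$ on $\g_2$, the skew form $\alpha([\cdot,\cdot])$ on $\g_1$ is non-degenerate.

For a function $f$ on $X$, we write $T_gf(x)=f(gx)$ and $Yf(x)=\frac d{ds}\big|_{s=0}f(\exp(sY)x)$. Then $\|T_gf\|_l\ll\|\Ad g\|^l\|f\|_l$, and $\|\Ad g\|=e^{2\ell(g)}$. Also $|\Delta(gx)-\Delta(x)|\leq\ell(g)$.

For $E\subset G$ and $y,y'\in X$, let
$$\mathcal N_E(y,y')=\#\{g\in E:gy=y'\}.$$
Since $\#\{g\in\Gamma:\ell(g)\leq R\}\ll e^{QR}$, for any fixed compact set $E$ we have
\begin{equation}\label{mult}
\mathcal N_E(y,y')\ll e^{2Q\Delta(y)}.
\end{equation}

We use the decomposition of $K\backslash G/\Gamma$ into a compact part and finitely many cusps in the following form. The sets in the statement are disjoint horoballs.

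\begin{theorem}[\cite{GR}; see also \cite{KM2}]\label{cusp}
There is a countable subset $\mathcal V\subset\Ad(G)\g_{-2}\setminus\{0\}$ such that the sets $\{g\in G:\|\Ad(g)v\|<1\}$ $(v\in\mathcal V)$ are pairwise disjoint and
$$\Delta(g\Gamma)=\max\Big\{0,\ \sup_{v\in\mathcal V}\big(-\tfrac12\log\|\Ad(g)v\|\big)\Big\}+O(1).$$
If $\Gamma$ is non-uniform, then $\mu_X\{\Delta\geq h\}\asymp e^{-Qh}$ for $h\geq0$.
\end{theorem}

\begin{theorem}[Exponential mixing; see {\cite[\S3]{KM2}}]\label{mix}
There exist $c_0\in(0,1)$ and $l\in\mathbb N$ such that for all $g\in G$ and all smooth $f_1,f_2$,
$$|\mu_X(T_gf_1\cdot f_2)-\mu_X(f_1)\mu_X(f_2)|\ll e^{-c_0\ell(g)}\|f_1\|_l\|f_2\|_l.$$
If $f_1$ and $f_2$ are $K$-invariant, then the norms $\|\cdot\|_l$ may be replaced by $L^2$ norms.
\end{theorem}

We fix $c_0$ and $l$ as in this theorem, with $l\geq3q+3$. The next two lemmas are proved by well known arguments (cf.\ \cite{KM1} and \cite{Su,BGSV} respectively). We include the proofs because we need the dependence on the base point.

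\begin{lemma}\label{horo}
Fix a smooth probability density $\psi$ on $N$ supported in $B(1)$. There exists $c>0$ such that whenever $\Delta(y)\leq c\sigma$, we have
$$\int_Nf(a_\sigma ny)\psi(n)\,dn=\mu_X(f)+O(e^{-c\sigma}\|f\|_l).$$
\end{lemma}
\begin{proof}
Choose $b$ in the $\epsilon$-ball of $P$ according to a standard smooth bump function, and choose $n$ according to $\psi$. By \eqref{mult}, the point $bny$ has a density $\Theta$ on $X$ with $\|\Theta\|_l\ll\epsilon^{-C}e^{2Q\Delta(y)}$. The element $a_\sigma ba_{-\sigma}$ is $O(\epsilon)$-close to $e$. Hence the integral is $\mu_X(T_{a_\sigma}f\cdot\Theta)+O(\epsilon\|f\|_1)$. By Theorem \ref{mix}, it differs from $\mu_X(f)$ by $O\big((\epsilon+\epsilon^{-C}e^{2Q\Delta(y)-c_0\sigma})\|f\|_l\big)$. Now take $\epsilon=e^{-c\sigma}$ with $c$ small.
\end{proof}

\begin{lemma}\label{nondiv}
Let $\nu$ be a finite measure on $N$ and $S\subset N$ a compact set. Suppose that there are $b\geq1$ and $r_0>0$ such that $\nu(B(r)n)\asymp r^b$ for $n\in S$ and $r\leq r_0$. Then for all $x\in X$ and $t,h\geq0$,
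$$\nu\{n\in S:\Delta(a_tnx)>\Delta(x)+h\}\ll e^{-h/2},$$
with a constant independent of $x$, $t$ and $h$.
\end{lemma}
\begin{proof}
We may assume that $h$ is large. Let $x=g\Gamma$. By Theorem \ref{cusp}, the set in question is covered by the sets
$$S_v=\{n\in S:\|\Ad(a_tn)v\|\leq Ce^{-2\Delta(x)-2h}\},\qquad v\in\Ad(g)\mathcal V,$$
and we have
\begin{equation}\label{start}
\|\Ad(n)v\|\gg e^{-2\Delta(x)}\quad(n\in S).
\end{equation}
Suppose that $S_v$ contains a point $n_v$. By \eqref{start}, $v\notin\g_2$. So $v=\Ad(\xi^{-1})v_0$ with $\xi\in N$ and $v_0\in\g_{-2}$. The $\g_{j-2}$-component of $\Ad(n)v_0$ is homogeneous of degree $j$ in $n$, and the $\g_2$-component is non-zero for $n\neq e$ because $n\in P\omega P$. Therefore $\|\Ad(n)v_0\|\asymp(1+|n|)^4\|v_0\|$, which gives
\begin{equation}\label{bus}
\|\Ad(a_sn)v\|\asymp\|v_0\|e^{2s}\big(e^{-s}+\dist_N(\xi,n)\big)^4\quad(s\in\mathbb R,\ n\in N).
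\end{equation}
Comparing $s=0$ with $s=t$ at $n_v$, we get $\dist_N(\xi,n_v)\leq1$, and then $\|v_0\|\gg e^{-2\Delta(x)}$ by \eqref{start}. Thus
$$\rho_v:=\big(\|v_0\|e^{2t+2\Delta(x)}\big)^{-1/4}\ll1.$$
By \eqref{bus}, every $n\in S_v$ satisfies $e^{-t}+\dist_N(\xi,n)\ll e^{-h/2}\rho_v$, so $S_v\subset B(Ce^{-h/2}\rho_v)n_v$. By \eqref{bus} again, $\|\Ad(a_tn)v\|<1$ on the ball $B(c\rho_v)n_v$ if $c$ is small. Hence these last balls are pairwise disjoint, and $\nu(S_v)\ll e^{-bh/2}\nu(B(c\rho_v)n_v)$. Summing over $v$ proves the lemma.
\end{proof}

\section{Reductions}\label{re}
For a subspace $\w\subset\g_1$ of codimension $m$, consider the subgroup $U=\exp(\w\oplus\g_2)$. Let $\lambda$ be its Haar measure given by the Lebesgue measure on $\w\oplus\g_2$, and let $U(r)=U\cap B(r)$. Then $\lambda(U(r))=r^{Q-m}\lambda(U(1))$, and $\lambda(U(1))$ depends only on $m$. In this section, we reduce Theorem \ref{thmE} to the following statement.

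\begin{theorem}\label{thmU}
There exists $c>0$ such that for every $\w$ of codimension $1\leq m\leq q$, and all $x\in X$ and $t\geq0$ with $\Delta(x)\leq ct$, we have
$$\frac1{\lambda(U(1))}\int_{U(1)}f(a_tux)\,d\lambda(u)=\mu_X(f)+O(e^{-ct}\|f\|_l).$$
The implicit constant depends only on $G$ and $\Gamma$.
\end{theorem}

We first show that the characteristic points can be ignored. Results of this kind are classical; see for instance \cite{Ba}.

\begin{lemma}\label{char}
If $m\leq p/2$, then the set $\Sigma$ of characteristic points of $\M$ lies in a countable union of $C^1$ hypersurfaces of $\M$. Consequently, $\mu(\Sigma)=0$ and $\dim_N\Sigma\leq Q-m-1$.
\end{lemma}
\begin{proof}
Locally $\M$ is the zero set of a $C^2$ submersion $(F_1,\dots,F_m)$. Let $Y_1,\dots,Y_p$ be a basis of $\g_1$, viewed as right-invariant vector fields. Then $\Sigma=\bigcup_{k<m}\Sigma_k$, where $\Sigma_k$ is the subset of $\M$ on which the matrix $(Y_iF_j)$ has rank $k$.

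Let $n\in\Sigma_k$. Near $n$, Cramer's rule gives $C^1$ functions $b_j$ without a common zero such that the form $\alpha=\sum b_j\,dF_j$ satisfies $\alpha(Y_i)=0$ on $\Sigma_k$ for all $i$. It suffices to show that one of the $C^1$ functions $\alpha(Y_i)$ has non-zero differential on $T_n\M$. Suppose not. The form $d\alpha=\sum db_j\wedge dF_j$ vanishes on $T_n\M$, so for $Y,Y'\in\g_1\cap T_n\M$ we have at $n$
$$0=d\alpha(Y,Y')=Y\alpha(Y')-Y'\alpha(Y)-\alpha([Y,Y'])=-\alpha([Y,Y']).$$
At $n$, the form $\alpha$ is non-zero on $\g_2$. So $\g_1\cap T_n\M$ is isotropic for a non-degenerate skew form on $\g_1$. This is impossible, as its dimension is $p-k>p/2$.

Hence $\dim_H\Sigma\leq p+q-m-1$. A Riemannian ball of radius $\rho\leq1$ is covered by $O(\rho^{-q})$ balls $B(\rho)n$, and so $\dim_N\Sigma\leq\dim_H\Sigma+q$.
\end{proof}

Now let $\M_0$ be a compact subset of $\M\setminus\Sigma$. For $n\in\M_0$, the space $\w_n=\g_1\cap T_n\M$ has codimension $m$ in $\g_1$, and its orthogonal complement $\w_n^\perp$ in $\g_1$ is complementary to $T_n\M$. Put $U_n=\exp(\w_n\oplus\g_2)$. By the implicit function theorem, $\M$ is parametrized near $n$ by
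$$\Psi_n(u)=\exp(\chi_n(u))\,un,\qquad u\in U_n,\quad|u|\leq r_0,$$
where $\chi_n$ takes values in $\w_n^\perp$. The radius $r_0$ and the $C^2$ bound for $\chi_n$ are uniform in $n\in\M_0$. Both $\chi_n$ and its derivatives along $\w_n$ vanish at $e$, and hence
\begin{equation}\label{flat}
\|\chi_n(u)\|\ll|u|^2.
\end{equation}
It follows that for small $\rho$,
\begin{equation}\label{ball}
\Psi_n\big(U_n(\rho-C\rho^2)\big)\subset\M\cap B(\rho)n\subset\Psi_n\big(U_n(\rho+C\rho^2)\big).
\end{equation}
The Jacobian of $\Psi_n$ is Lipschitz in $u$, and its value at $e$ is a Lipschitz function of $n$. So there is a positive Lipschitz function $J$ with
\begin{equation}\label{vol}
\mu(\M\cap B(\rho)n)=J(n)\rho^{Q-m}(1+O(\rho)).
\end{equation}

The next proposition with $s=2t/3$ implies Theorem \ref{thmE}. Here $\Lip(\phi)$ is the Lipschitz constant with respect to $\dist_N$.

\begin{proposition}\label{equi}
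Assume Theorem \ref{thmU}. There exists $c>0$ such that for any $\phi$ supported in $\M_0$ and any $0\leq2t/3\leq s\leq t$,
$$\Big|\int_\M\phi(n)f(a_tnx)\,d\mu(n)-\mu(\phi)\mu_X(f)\Big|\ll\big(e^{-s}\Lip(\phi)+e^{-c(t-s)}\|\phi\|_\infty\big)\|f\|_l.$$
\end{proposition}
\begin{proof}
We may assume that $\rho=e^{-s}$ is small, and we apply \eqref{flat}--\eqref{vol} on a compact neighborhood of $\M_0$. Let $F(n)=\phi(n)f(a_tnx)$, and let $\bar F(n)$ be the $\mu$-average of $F$ over $\M\cap B(\rho)n$. By Fubini's theorem and \eqref{vol},
$$\mu(F)=\mu(\bar F)+O(\rho\|F\|_\infty).$$
We compute $\bar F(n)$ in the chart $\Psi_n$. Since
$$a_t\Psi_n(u)=\exp(e^t\chi_n(u))\,a_{t-s}(a_sua_{-s})a_sn,$$
the estimates \eqref{flat}--\eqref{vol} give
$$\bar F(n)=\frac{\phi(n)}{\lambda(U_n(1))}\int_{U_n(1)}f(a_{t-s}ua_snx)\,d\lambda(u)+O\Big(\big(\rho\Lip(\phi)+(\rho+e^t\rho^2)\|\phi\|_\infty\big)\|f\|_1\Big).$$
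Both $\rho$ and $e^t\rho^2$ are at most $e^{-(t-s)}$. We apply Theorem \ref{thmU} at the point $a_snx$ whenever $\Delta(a_snx)\leq c(t-s)$. By Lemma \ref{nondiv} and \eqref{vol}, the remaining $n\in\M_0$ have measure $O(e^{-c(t-s)/2})$.
\end{proof}

In sections \ref{le}--\ref{pfU}, we fix $\w$ and $U$ with $1\leq m\leq q$. All constants there are independent of $\w$ and $x$. Note that $\w\neq0$, since $p>q$.

\section{Some auxiliary results in Lie groups}\label{le}
\subsection{Transversality}
If $g\in G$, $n\in N$ and $gn\in NP$, we define $g*n\in N$ by $gn\in(g*n)P$. This is the action of $G$ on $G/P$, read in the open cell $N$. Fix a compact neighborhood $\Omega$ of $e$, contained in an open set $\Omega'$ with $\Omega'\Omega'\subset NP$. The projection $NP\to N$ is a regular map. So if $\Omega'$ is small, then $\log(g*n)$ is given on $\Omega'\times(\Omega'\cap N)$ by polynomials in $\Ad g$ and $\log n$, divided by a polynomial of size $\asymp1$. We write each $g\in\Omega'$ as
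$$g=ng_0\exp(W_g),\qquad n\in N,\quad g_0\in G_0,\quad W_g\in\g_{-1}\oplus\g_{-2}.$$
Let $P(\epsilon)$ be the exponential of the closed $\epsilon$-ball in $\Lie(P)$. Fix $\eta\in(0,1/2)$ such that $B(2\eta)P(\eta)B(\eta)\subset\Omega$.

\begin{lemma}\label{box}
If $\epsilon$ is sufficiently small, then $P(\epsilon)B(2\epsilon r)P(\epsilon)\subset B(r)P(\eta)$ for all $r\in(0,1]$.
\end{lemma}
\begin{proof}
For $b\in P\cap\Omega$, the map $n\mapsto b*n$ fixes $e$. Its differential at $e$ preserves $\g_1$, since $\Ad b$ preserves $\g_1+\Lie(P)$. By Taylor's formula, $|b*n|\ll|n|$ near $e$. Finally, $bn=(b*n)b'$, where $b'\in P$ tends to $e$ as $b$ and $n$ do.
\end{proof}

The next lemma is false for $m=q+1$, and it has no analogue in the real hyperbolic case.

\begin{lemma}\label{rigid}
If $g\in\Omega'$ and $g*u\in U$ for all $u\in U(\eta)$, then $W_g=0$.
\end{lemma}
\begin{proof}
Let $\h$ be the set of elements of $\g$ whose vector fields on $G/P$ are tangent to the submanifold $U$. This is a Lie subalgebra which contains $H_0$, so it is the sum of the spaces $\h\cap\g_j$. Also $\h\cap(\g_1\oplus\g_2)=\w\oplus\g_2$. By analyticity, tangency may be tested on any open piece of $U$. Since $g$ maps one open piece onto another, $\Ad(g)\h=\h$.

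We claim that $\h\subset\g_0\oplus\g_1\oplus\g_2$. Otherwise $\h$ contains a non-zero element of $\g_{-1}$ or of $\g_{-2}$. As $\g_2\subset\h$, in both cases \eqref{sl2} gives $\g_{-2}\subset\h$. Bracketing $\w$ with a non-zero element of $\g_{-2}$, we see that $\dim(\h\cap\g_{-1})\geq\dim\w$. So the spaces
$$V_-=\g_{-1}/(\h\cap\g_{-1}),\qquad V_+=\g_1/\w=\g/(\h+\Lie(P))$$
satisfy $\dim V_-\leq\dim V_+=m$.

Let $u=\exp(Y+Z)\in U\setminus\{e\}$. Since $u\in P\omega P$, we have $\Ad(u)(\g_{-1}\oplus\g_{-2})+\Lie(P)=\g$. Moreover $\Ad u$ preserves $\h$. Hence $\Ad u$ induces a surjection $V_-\to V_+$, which must be a bijection. This map is $\frac12(\ad Y)^2+\ad Z$. Fix non-zero $Y_0\in\w$ and $W\in V_-$, and consider the linear map
$$\mathbb R\oplus\g_2\to V_+,\qquad(s,Z)\mapsto s(\ad Y_0)^2W+(\ad Z)W.$$
Taking $Y=\sqrt{2s}\,Y_0$, we see that it does not vanish at any non-zero pair with $s\geq0$. So it is injective and $m\geq q+1$, a contradiction. This proves the claim.

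Now $\Ad(g)H_0\in\g_0\oplus\g_1\oplus\g_2$, and this subalgebra is normalized by $NG_0$. So it contains the element $\Ad(\exp W_g)H_0-H_0$ of $\g_{-1}\oplus\g_{-2}$. This element is then zero, which forces $W_g=0$.
\end{proof}

\begin{proposition}\label{trans}
There exist $C_1\geq1$ and $\beta_1>0$ such that for all $g\in\Omega$ with $W_g\neq0$ and all $r>0$,
$$\lambda\{u\in U(\eta):\dist(\pi(g*u),\w)\leq r\}\ll\big(r\|W_g\|^{-C_1}\big)^{\beta_1}.$$
\end{proposition}
\begin{proof}
After clearing the denominator, we have $\dist(\pi(g*u),\w)^2\asymp F_{g,\w}(u)$, where $F_{g,\w}$ is a non-negative polynomial in $\log u$ of bounded degree. The function
$$\mathcal E(g,\w)=\int_{U(\eta)}F_{g,\w}\,d\lambda$$
is real analytic on the product of $\Omega'$ with the Grassmannian. By Lemma \ref{rigid}, its zero set lies in $\{W_g=0\}$. By the \L ojasiewicz inequality \cite{BM}, on a compact set a non-negative analytic function is bounded below by a multiple of a power of the distance to its zero set. Hence for $g\in\Omega$, and uniformly in $\w$,
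$$\sup_{U(\eta)}F_{g,\w}\gg\mathcal E(g,\w)\gg\|W_g\|^{2C_1}.$$
By the Remez inequality \cite{BG}, a polynomial $F$ of degree at most $k$ on a convex body satisfies $|F|\leq\delta\sup|F|$ only on a proportion $O(\delta^{1/k})$ of the body. Since $\log U(\eta)$ is convex, the proposition follows.
\end{proof}

\subsection{Averages along the center}
For $L\geq1$, let $A_Lf(y)$ be the average of $f(\exp(Z)y)$ over the ball $\{Z\in\g_2:\|Z\|\leq L\}$.

\begin{proposition}\label{var}
For any $Y\in\g_1$ with $\|Y\|\leq1$, we have
$$\|A_L(Y^{2q+2}f)\|_{L^2(X)}\ll L^{-q/2}\|f\|_l.$$
\end{proposition}
\begin{proof}
Let $z=\exp Z$ with $Z\in\g_2\setminus\{0\}$. We claim that for $j\geq0$ and $Y_1,\dots,Y_{2j}\in\g_1$ of norm at most $1$,
\begin{equation}\label{decay}
|\langle T_zY_1\cdots Y_{2j}f_1,f_2\rangle|\ll_j\|Z\|^{-j}\|f_1\|_{2j}\|f_2\|_j.
\end{equation}
This is clear for $j=0$. Let $j\geq1$. By \eqref{sl2}, there is $W\in\g_{-1}$ with $[Z,W]=Y_1$ and $\|W\|\ll\|Z\|^{-1}$. Then $\Ad(z)W=W+Y_1$, which means that
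$$T_zY_1=WT_z-T_zW.$$
After an integration by parts, the inner product in \eqref{decay} becomes
$$-\langle T_zY_2\cdots Y_{2j-1}(Y_{2j}f_1),Wf_2\rangle-\langle T_zWY_2\cdots Y_{2j}f_1,f_2\rangle.$$
The induction hypothesis bounds the first term. In the second term we move $W$ to the right, using $[\g_{-1},\g_1]\subset\g_0$ and $[\g_0,\g_1]\subset\g_1$. This writes $WY_2\cdots Y_{2j}$ as a sum of boundedly many terms. Each of them is a product of $2j-2$ bounded elements of $\g_1$, followed by an operator of order at most $2$ with coefficients $O(\|W\|)$. So the induction hypothesis applies again, and \eqref{decay} follows.

Let $F=Y^{2q+2}f$. By \eqref{decay} with $j=q+1$, and the trivial bound for $\|Z\|\leq1$, we have $|\langle T_zF,F\rangle|\ll(1+\|Z\|)^{-q-1}\|f\|_l^2$. Therefore
$$\|A_LF\|_{L^2(X)}^2\ll L^{-q}\int_{\g_2}|\langle T_{\exp Z}F,F\rangle|\,dZ\ll L^{-q}\|f\|_l^2.\qedhere$$
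\end{proof}

\section{Counting close returns}\label{ret}
Fix $x\in X$. In this section, we estimate how often the set $a_tU(1)x$ comes close to itself in the direction of $N$.

\begin{definition}
For compact sets $S\subset U$ and $E\subset G$, we define
$$\mathcal C_t(S,E)=\int_S\int_S\mathcal N_E(a_tux,a_tu'x)\,d\lambda(u)\,d\lambda(u').$$
\end{definition}

Note that
\begin{equation}\label{shift}
\mathcal C_t(S,E)=\mathcal C_{t-s}(S,a_{-s}Ea_s).
\end{equation}

\begin{lemma}\label{avg}
Let $S'=U(\eta e^{-t})S$ and
$$I_E(g)=(\lambda\times\lambda)\{(v,v')\in U(\eta)^2:v'gv^{-1}\in E\}.$$
Then
$$\mathcal C_t(S,E)\ll\int_{S'}\int_{S'}\ \sum_{g:\ ga_tux=a_tu'x}I_E(g)\,d\lambda(u)\,d\lambda(u').$$
Moreover, if $E\subset B(r)P$, then $I_E(g)\ll r^{Q-m}$ for all $g$.
\end{lemma}
\begin{proof}
For $v\in U(\eta)$ we have $S\subset(a_{-t}va_t)S'$. So for all $v,v'\in U(\eta)$,
$$\mathcal C_t(S,E)\leq\int_{S'}\int_{S'}\mathcal N_E(va_tux,v'a_tu'x)\,d\lambda(u)\,d\lambda(u').$$
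Averaging over $v$ and $v'$ gives the first assertion. For the second, fix $v$. If $v'gv^{-1}\in n'P$ and $v''gv^{-1}\in n''P$ with $n',n''\in B(r)$, then $v''v'^{-1}=n''n'^{-1}\in U(2r)$. Hence the admissible $v'$ have measure $O(r^{Q-m})$.
\end{proof}

This lemma alone gives the exponent $Q-m$ in the next proposition. We need to exceed it.

\begin{proposition}\label{count}
There exists $\beta>0$ with the following property. Let $0<r\leq\eta$, $t\geq\log(1/r)$ and $h\geq2\Delta(x)$. Then there is a compact set $S\subset U(1)$ such that
$$\lambda(U(1)\setminus S)\ll e^{-h/4}\quad\text{and}\quad\mathcal C_t\big(S,B(r)P(\eta)\big)\ll e^{2Qh}r^{Q-m+\beta}.$$
\end{proposition}
\begin{proof}
Put $\rho=r^{1/(2C_1)}$ and $s=\log(1/\rho)\leq t$. Let
$$S=\{u\in U(1):\Delta(a_tux)\leq h,\ \Delta(a_{t-s}ux)\leq h\}.$$
The first estimate follows from Lemma \ref{nondiv}. Let $S'=U(\eta e^{-t})S$ and $S''=U(\eta e^{-(t-s)})S'$. Then $\Delta(a_tux)\leq h+O(1)$ on $S'$, and $\Delta(a_{t-s}ux)\leq h+O(1)$ on $S''$. Both sets lie in $U(2)$.

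Let $E=B(r)P(\eta)$. By the choice of $\eta$, the function $I_E$ is supported in $\Omega$. If $g\in\Omega$ and $v'gv^{-1}\in E$, then $v'(g*v^{-1})\in B(r)$, and so $\dist(\pi(g*v^{-1}),\w)\leq r$. Proposition \ref{trans} bounds the measure of such $v$. For each $v$, the admissible $v'$ have measure $O(r^{Q-m})$. Hence
$$I_E(g)\ll r^{Q-m+\beta_1/2}\quad\text{if }\|W_g\|\geq\rho.$$
On the set $\Omega_\rho=\{g\in\Omega:\|W_g\|\leq\rho\}$ we use the bound $I_E\ll r^{Q-m}$. By Lemma \ref{avg} and \eqref{mult},
\begin{equation}\label{split}
\mathcal C_t(S,E)\ll r^{Q-m}\big(r^{\beta_1/2}e^{2Qh}+\mathcal C_t(S',\Omega_\rho)\big).
\end{equation}

To bound the last term, we go back to the time $t-s$. Let $s'=s/2$. Since $\Ad(a_{-s'})$ expands by at most $e^{2s'}=1/\rho$, we have
$$a_{-s'}\Omega_\rho a_{s'}\subset B(C\rho^{1/2})P_1$$
for a fixed compact set $P_1\subset P$. So the time that we actually need is $t-s'$, and we add to the definition of $S$ the condition $\Delta(a_{t-s'}ux)\leq h$. By Lemma \ref{nondiv}, this affects neither the first estimate nor \eqref{split}. Now $\Delta(a_{t-s'}ux)\leq h+O(1)$ on the subset $U(\eta e^{-(t-s')})S'$ of $S''$. By \eqref{shift}, Lemma \ref{avg} at the time $t-s'$, and \eqref{mult}, we obtain
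$$\mathcal C_t(S',\Omega_\rho)\leq\mathcal C_{t-s'}\big(S',B(C\rho^{1/2})P_1\big)\ll\rho^{(Q-m)/2}e^{2Qh}.$$
Together with \eqref{split}, this proves the proposition with $\beta=\min\{\beta_1/2,\,1/(4C_1)\}$.
\end{proof}

\section{Proof of Theorem \ref{thmU}}\label{pfU}
We may assume that $t$ is large. Let $k=2q+2$, and write
$$\nu(f)=\frac1{\lambda(U(1))}\int_{U(1)}f(a_tux)\,d\lambda(u).$$
For $Z\in\g_2$ we have $\exp(Z)a_t=a_t\exp(e^{-2t}Z)$, and hence
\begin{equation}\label{central}
|\nu(T_{\exp Z}f)-\nu(f)|\ll e^{-2t}\|Z\|\|f\|_0.
\end{equation}

\begin{proposition}\label{der}
There exists $c_1>0$ such that if $\Delta(x)\leq c_1t$, then for any unit vector $Y\in\g_1$,
$$|\nu(Y^kf)|\ll e^{-c_1t}\|f\|_l.$$
\end{proposition}
\begin{proof}
Assume that $\|f\|_l=1$. Let $\delta>0$ be small, suppose that $\Delta(x)\leq\delta t/2$, and put
$$s=t/3,\qquad L=e^s,\qquad r=e^{-s},\qquad h=\delta t,\qquad\epsilon=e^{-\delta t},\qquad F=A_L(Y^kf).$$
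Let $S$ be given by Proposition \ref{count} at the time $t-s$. By \eqref{central},
\begin{equation}\label{d1}
|\nu(Y^kf)|\ll\Big|\int_SF(a_tux)\,d\lambda(u)\Big|+e^{-\delta t/4}.
\end{equation}

Let $\mathcal B=B(\epsilon r)P(\epsilon)$. Its Haar measure satisfies $|\mathcal B|\gg\epsilon^Cr^Q$. We claim that
\begin{equation}\label{d2}
F(a_sgy)=F(a_sy)+O(\epsilon)\qquad(g\in\mathcal B,\ y\in X).
\end{equation}
Indeed, $a_sga_{-s}=ng_0\exp(W_1+W_2)$, where $n\in B(\epsilon)$, the element $g_0\in G_0$ is $O(\epsilon)$-close to $e$, and $W_j\in\g_{-j}$ has norm $O(\epsilon L^{-j})$. Let $Z\in\g_2$ with $\|Z\|\leq L$, and put $Z'=\Ad(g_0^{-1})Z$. Since $\exp Z$ is central in $N$,
$$\exp(Z)\,a_sga_{-s}=ng_0\exp\big(e^{\ad Z'}(W_1+W_2)\big)\exp(Z').$$
Here $e^{\ad Z'}(W_1+W_2)=O(\epsilon)$, because $(\ad Z')^{j+1}W_j=0$. Moreover, the substitution $Z\mapsto Z'$ changes the uniform probability measure on the ball by $O(\epsilon)$ in total variation. This proves \eqref{d2}.

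We average \eqref{d2} over $g\in\mathcal B$, with the Haar measure of $G$ normalized to be compatible with $\mu_X$. This gives
$$\int_SF(a_tux)\,d\lambda(u)=\int_XF(a_sy)\Phi(y)\,d\mu_X(y)+O(\epsilon),$$
where
$$\Phi(y)=\frac1{|\mathcal B|}\int_S\mathcal N_{\mathcal B}(a_{t-s}ux,y)\,d\lambda(u).$$
For any $y_1,y_2\in X$, we have
$$\int_X\mathcal N_{\mathcal B}(y_1,y)\mathcal N_{\mathcal B}(y_2,y)\,d\mu_X(y)=\int_{\mathcal B}\mathcal N_{\mathcal B}(y_2,gy_1)\,dg\leq|\mathcal B|\,\mathcal N_{\mathcal B^{-1}\mathcal B}(y_1,y_2).$$
So by Lemma \ref{box} and Proposition \ref{count},
$$\|\Phi\|_{L^2(X)}^2\leq|\mathcal B|^{-1}\mathcal C_{t-s}\big(S,B(r)P(\eta)\big)\ll e^{C\delta t}L^{m-\beta}.$$
By Proposition \ref{var}, $\|F\|_{L^2(X)}^2\ll L^{-q}$. The Cauchy-Schwarz inequality and \eqref{d1} now give
$$|\nu(Y^kf)|\ll e^{-\delta t/4}+e^{C\delta t}L^{(m-q-\beta)/2}.$$
Since $m\leq q$, the last term is at most $e^{(C\delta-\beta/6)t}$. It remains to choose $\delta$ small enough.
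\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
Assume that $\|f\|_l=1$ and $\Delta(x)\leq c_1t$, where we may take $c_1\leq1$. Put
$$\sigma=\frac{c_1t}{2(k+4l)},\qquad R=e^{2\sigma}.$$
For a unit vector $Y\in\g_1$, let $\varphi(s)=\nu(T_{\exp sY}f)$. Then $|\varphi|\leq1$. Since $\|\Ad(\exp sY)\|\ll(1+|s|)^4$, Proposition \ref{der} gives
$$|\varphi^{(k)}(s)|=|\nu(Y^kT_{\exp sY}f)|\ll R^{4l}e^{-c_1t}=R^{-k}\qquad(|s|\leq R).$$
By the Landau-Kolmogorov interpolation inequality on $[-R,R]$,
$$\sup|\varphi'|\ll R^{-1}\sup|\varphi|+R^{k-1}\sup|\varphi^{(k)}|\ll R^{-1}.$$
Combining this with \eqref{central}, we find that
$$\nu(T_nf)=\nu(f)+O(e^{-\sigma})\quad\text{for all }n\in B(e^\sigma).$$
We apply this to $a_\sigma na_{-\sigma}$ and integrate against the density $\psi$ of Lemma \ref{horo}:
$$\nu(f)=\frac1{\lambda(U(1))}\int_{U(1)}\int_Nf(a_\sigma n\,a_{t-\sigma}ux)\psi(n)\,dn\,d\lambda(u)+O(e^{-\sigma}).$$
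Let $c$ be as in Lemma \ref{horo}. The inner integral is $\mu_X(f)+O(e^{-c\sigma})$ unless $\Delta(a_{t-\sigma}ux)>c\sigma$. If $\Delta(x)\leq c\sigma/2$, then the exceptional $u$ have measure $O(e^{-c\sigma/4})$ by Lemma \ref{nondiv}. As $\sigma$ is a fixed multiple of $t$, this proves Theorem \ref{thmU}, and with it Proposition \ref{equi} and Theorem \ref{thmE}.
\end{proof}

\section{Proof of Theorem \ref{thmK}}\label{pfK}
From now on $\Gamma$ is non-uniform. We convolve the characteristic function of $\{\Delta\geq h+\frac12\}$ with a fixed smooth bi-$K$-invariant probability density supported in $\{\ell\leq\frac12\}$. This gives $K$-invariant functions $f_h$ on $X$ with
\begin{equation}\label{fh}
\mathbf 1_{\{\Delta\geq h+1\}}\leq f_h\leq\mathbf 1_{\{\Delta\geq h\}},\qquad\|f_h\|_l\ll1,\qquad\mu_X(f_h)\asymp e^{-Qh},
\end{equation}
where the last estimate holds for $h$ bounded below. We set $f_\infty=0$. Fix $\phi\geq0$ as in Theorem \ref{thmE}. By Lemma \ref{char}, it is enough to prove the theorem for the measure $\phi\mu$.

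By Theorem \ref{thmE} applied to $f_{h_k-1}$, the set $\{n:\Delta(a_knx)\geq h_k\}$ has $\phi\mu$-measure $O(e^{-Qh_k}+e^{-ck})$. The convergence case then follows from the Borel-Cantelli lemma.

For the divergence case, put $b_k=\mu_X(f_{h_k})$ and $F_k=f_{h_k}-b_k$. For $j\leq k$, let
$$R_{jk}=\int_\M\phi(n)F_j(a_jnx)F_k(a_knx)\,d\mu(n).$$
We estimate $R_{jk}$ in two ways. The function $\phi(n)F_j(a_jnx)$ is bounded and has Lipschitz constant $O(e^j)$ with respect to $\dist_N$. So Proposition \ref{equi}, with $t=k$ and $s=\max\{2k/3,(j+k)/2\}$, gives
\begin{equation}\label{far}
|R_{jk}|\ll e^{-c(k-j)}.
\end{equation}
On the other hand, $\|F_j\cdot T_{a_{k-j}}F_k\|_l\ll e^{2l(k-j)}$. So Theorem \ref{thmE} at the time $j$ and the $K$-invariant case of Theorem \ref{mix} give
\begin{equation}\label{near}
|R_{jk}|\ll e^{-c_0(k-j)}\sqrt{b_jb_k}+e^{2l(k-j)-cj}.
\end{equation}
We use \eqref{near} when $k-j\leq cj/(4l)$, and \eqref{far} otherwise. Summing over $j\leq k\leq J$, we obtain
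$$\int_\M\phi(n)\Big(\sum_{k\leq J}f_{h_k}(a_knx)-\sum_{k\leq J}b_k\Big)^2d\mu(n)\ll1+\sum_{k\leq J}b_k.$$
If $\sum b_k=\infty$, then Chebyshev's inequality shows that $\sum_kf_{h_k}(a_knx)=\infty$ for $\phi\mu$-almost every $n$. This proves the divergence case. For the logarithm law, take $h_k=(1\pm\epsilon)Q^{-1}\log k$, and note that $t\mapsto\Delta(a_tnx)$ is $1$-Lipschitz.\qed

\section{Proof of Theorem \ref{thmJ}}\label{pfJ}
Let $D=\dim\M=p+q-m$ and $\kappa=Q\gamma/2$. Fix $c\leq1$ as in Theorem \ref{thmE}, and put $\epsilon=c/(4l)$. We choose $\gamma_0$ so that for $\gamma\leq\gamma_0$,
\begin{equation}\label{kappa}
\kappa\leq\min\{c/8,\ \epsilon c_0/2\}.
\end{equation}

Let $\M_0\subset\M\setminus\Sigma$ be compact and $n\in\M_0$. By \eqref{ball}, the set $\M\cap B(\rho)n$ lies in the Lipschitz image of a box with $p-m$ sides of length $O(\rho)$ and $q$ sides of length $O(\rho^2)$. Cutting this box into cubes, we cover it by $O(\rho^{-(p-m)})$ sets of Riemannian diameter $O(\rho^2)$. Hence
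\begin{equation}\label{compare}
\dim_HE\leq\tfrac12(\dim_NE+p-m)\quad\text{for every }E\subset\M\setminus\Sigma.
\end{equation}
By Lemma \ref{char}, $\dim_N\Sigma\leq Q-m-2\kappa$ and $\dim_H\Sigma\leq D-\kappa$. In view of \eqref{compare}, it is therefore enough to prove that the set $E=E_\gamma\cap(\M\setminus\Sigma)$ satisfies
$$\dim_NE\leq Q-m-2\kappa\quad\text{and}\quad\dim_HE\geq D-\kappa.$$
For $\gamma=0$ this follows from \eqref{vol}, so we assume that $\gamma>0$.

\begin{proof}[Proof of the upper bound]
Let $0<\gamma'<\gamma$ and $D_k=\{n\in\M_0:\Delta(a_knx)\geq\gamma'k\}$. Each point of $E\cap\M_0$ lies in infinitely many $D_k$. Take a maximal $e^{-k}$-separated subset of $D_k$ with respect to $\dist_N$. The balls in $\M$ of radius $e^{-k}/3$ around its points are disjoint, and have measure $\asymp e^{-(Q-m)k}$ by \eqref{vol}. On these balls, $\Delta(a_knx)\geq\gamma'k-O(1)$. By Theorem \ref{thmE}, \eqref{fh} and \eqref{kappa}, their total measure is $O(e^{-Q\gamma'k})$. So $D_k$ is covered by $O(e^{(Q-m-Q\gamma')k})$ balls of radius $e^{-k}$. This implies that $\dim_N(E\cap\M_0)\leq Q-m-Q\gamma'$, and we let $\gamma'\to\gamma$.
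\end{proof}

For the lower bound, fix a probability measure $\nu=\phi\mu$, where $\phi$ is as in Theorem \ref{thmE} and is supported in a small coordinate patch. Put
$$b_k=\mu_X(f_{\gamma k})\asymp e^{-2\kappa k},\qquad\varphi_k(n)=b_k^{-1}f_{\gamma k}(a_knx).$$
Since $2\kappa<c$, Theorem \ref{thmE} shows that $\varphi_k\nu\to\nu$ weakly. Let $d_R$ be the Riemannian distance on $N$, and define
$$\Lambda_k(\rho)=(\varphi_k\nu\times\varphi_k\nu)\{(n,n'):d_R(n,n')\leq\rho\}.$$

\begin{lemma}\label{energy}
We have $\Lambda_k(\rho)\ll\rho^{D-\kappa}$ for all large $k$ and all $0<\rho\leq1$.
\end{lemma}
\begin{proof}
Write $\rho=Le^{-2k}$. If $L\leq1$, then $\varphi_k\ll e^{2\kappa k}\leq\rho^{-\kappa}$, and the bound is clear.

Suppose that $1\leq L\leq e^{\epsilon k}$. A point $n'\in\M$ with $d_R(n,n')\leq\rho$ has the form $\Psi_n(u)$, where $u=\exp(Y+Z)$ and $\|Y\|,\|Z\|,\|\chi_n(u)\|\ll\rho$. Then
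$$a_kn'=\exp(e^k\chi_n(u))\exp(e^kY)\exp(e^{2k}Z)\,a_kn,$$
and the first two factors are bounded since $e^k\rho\leq1$. So with $f=f_{\gamma k-C}$, we have $f_{\gamma k}(a_kn'x)\leq f(\exp(e^{2k}Z)a_knx)$. Integrating over $Y$ and $Z$ gives
$$\Lambda_k(\rho)\ll\rho^Db_k^{-2}\int(f\cdot A_{CL}f)(a_knx)\,d\nu(n).$$
By \eqref{sl2}, $e^{2\ell(\exp Z)}=\|\Ad(\exp Z)\|\asymp(1+\|Z\|)^2$. Hence $\|f\cdot A_{CL}f\|_l\ll L^{2l}$, and the $K$-invariant case of Theorem \ref{mix} gives $\mu_X(f\cdot A_{CL}f)\ll b_k^2+b_kL^{-c_0}$. By Theorem \ref{thmE} and \eqref{kappa},
\begin{equation}\label{middle}
\Lambda_k(\rho)\ll\rho^D\big(1+e^{2\kappa k}L^{-c_0}+e^{(4\kappa-c)k}L^{2l}\big)\ll\rho^D\big(1+e^{2\kappa k}L^{-c_0}\big).
\end{equation}
As $\kappa\leq c_0$, this is $O(\rho^{D-\kappa})$.

Finally, let $\rho>\rho_0:=e^{(\epsilon-2)k}$. By \eqref{kappa} and \eqref{middle}, $\Lambda_k(\rho_0)\ll\rho_0^D$. In the coordinate patch, $\Lambda_k(\rho)$ is comparable to the sum of the squares of the $\varphi_k\nu$-masses of the dyadic cubes of side about $\rho$. Each such cube consists of $O((\rho/\rho_0)^D)$ dyadic cubes of side about $\rho_0$. By the Cauchy-Schwarz inequality, $\Lambda_k(\rho)\ll(\rho/\rho_0)^D\Lambda_k(\rho_0)\ll\rho^D$.
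\end{proof}

\begin{proof}[Proof of the lower bound]
Let $0<s<D-\kappa$, and denote by
$$I_s(\nu')=\iint d_R(n,n')^{-s}\,d\nu'(n)\,d\nu'(n')$$
the $s$-energy of a measure $\nu'$. By Lemma \ref{energy}, the pairs at distance at most $\rho$ contribute $O(\rho^{D-\kappa-s})$ to $I_s(\varphi_k\nu)$, uniformly in $k$. Together with the weak convergence, this shows that for every continuous $\psi\geq0$,
$$\nu(\psi\varphi_k)\to\nu(\psi)\quad\text{and}\quad I_s(\psi\varphi_k\nu)\to I_s(\psi\nu)\qquad(k\to\infty).$$
So we can choose $k_1<k_2<\cdots$ inductively in such a way that each measure $\nu_j=\varphi_{k_1}\cdots\varphi_{k_j}\nu$ has total mass in $(1/2,2)$ and energy less than $I_s(\nu)+1$. A weak limit point of $(\nu_j)$ is a non-zero measure of finite $s$-energy. On its support we have $\Delta(a_{k_j}nx)\geq\gamma k_j$ for all $j$, so the support lies in $E$. Hence $\dim_HE\geq s$. Letting $s\to D-\kappa$ completes the proof of Theorem \ref{thmJ}.
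\end{proof}

\section{Diophantine approximation on hypersurfaces in Heisenberg groups}\label{pfH}
In this section, we deduce Theorem \ref{thmH}. On $\mathbb C\times\mathbb C^{d-1}\times\mathbb C$, consider the hermitian form
$$\langle(w_0,w,w_1),(w_0',w',w_1')\rangle=w_0\overline{w_1'}+w_1\overline{w_0'}-w\cdot\overline{w'}.$$
Let $G\cong\SU(d,1)$ be its special unitary group, let $\Gamma$ be the group of matrices in $G$ with entries in $\mathbb Z[i]$, and let $x=e\Gamma$. We take $K=G\cap\mathrm U(d+1)$ and $a_t=\operatorname{diag}(e^{-t},I_{d-1},e^t)$. Then $Q=2d$, and the group $N$ is lower triangular.

For $\xi=(\zeta,v)\in\mathcal H_{2d-1}$, let $\hat\xi=(1,\zeta,v)$, so that $|\langle\hat\xi,\hat\xi'\rangle|=d_{\rm Cyg}(\xi,\xi')^2$. There is a unique $n_\xi\in N$ with $n_\xi\hat\xi=(1,0,0)$, and $\xi\mapsto n_\xi$ is a diffeomorphism onto $N$. Since $n_\xi$ preserves the form,
\begin{equation}\label{cyg}
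n_\xi\hat\xi'=(1,\zeta'',v'')\quad\text{with}\quad|v''|=d_{\rm Cyg}(\xi,\xi')^2,\quad|\zeta''|^2\leq2|v''|.
\end{equation}
In particular, $\dist_N(n_\xi,n_{\xi'})\asymp d_{\rm Cyg}(\xi,\xi')$.

\begin{lemma}\label{dict}
For $\xi\in\mathcal H_{2d-1}$ and $t\geq0$, we have
$$e^{-\Delta(a_tn_\xi x)}\asymp\min\Big\{1,\ \inf_rH(r)\max\big(e^{-t},\,e^td_{\rm Cyg}(\xi,r)^2\big)\Big\},$$
where $r$ runs over the rational points.
\end{lemma}
\begin{proof}
The primitive isotropic vectors $\mathbf w\in\mathbb Z[i]^{d+1}$ form finitely many $\Gamma$-orbits, and the functions $g\mapsto\log\|g\mathbf w\|$ are Busemann functions of the cusps. So by the decomposition underlying Theorem \ref{cusp},
$$e^{-\Delta(g\Gamma)}\asymp\min\{1,\inf_{\mathbf w}\|g\mathbf w\|\}.$$
If $w_0=0$, then $\|a_tn_\xi\mathbf w\|=e^t\geq1$. Otherwise $\mathbf w=w_0\hat r$, where $r$ is rational and $H(r)=|w_0|$, and every rational point arises in this way. Now apply \eqref{cyg}.
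\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
We may ignore the rational $\xi$. Note that a bounded set contains only finitely many rational points of bounded height.

For the first part, let $\epsilon_j=\psi(e^j)$ and $k_j=j+\lfloor\log(1/\epsilon_j)\rfloor$. The sequence $k_j$ is strictly increasing, and the series in the theorem converges if and only if $\sum\epsilon_j^{2d}$ does. We apply Theorem \ref{thmK} with
$$h_{k_j}=\max\{0,\log(1/\epsilon_j)\pm C\},$$
where $C$ is large, and with $h_k=\infty$ for all other $k$.

Suppose that $d_{\rm Cyg}(\xi,r)<\psi(H(r))/H(r)$ and $e^j\leq H(r)<e^{j+1}$. Then $\Delta(a_{k_j}n_\xi x)\geq\log(1/\epsilon_j)-C$ by Lemma \ref{dict}. This gives the convergence case. Conversely, if $\Delta(a_{k_j}n_\xi x)\geq\log(1/\epsilon_j)+C$, then Lemma \ref{dict} provides $r$ with
$$H(r)\leq e^j\quad\text{and}\quad H(r)\,d_{\rm Cyg}(\xi,r)^2<\epsilon_j^2e^{-j}.$$
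Hence $H(r)\,d_{\rm Cyg}(\xi,r)<\epsilon_j\leq\psi(H(r))$. These points $r$ tend to $\xi$ as $j\to\infty$, so infinitely many $j$ give infinitely many $r$. This gives the divergence case.

For the second part, let $\gamma=1-1/\tau$ and suppose that $\gamma<\gamma_0$. If $d_{\rm Cyg}(\xi,r)<H(r)^{-\tau}$, then Lemma \ref{dict} with $e^t=H(r)^\tau$ gives $\Delta(a_tn_\xi x)\geq\gamma t-O(1)$. So $\xi\in W_\tau$ implies $n_\xi\in E_\gamma$. Conversely, let $\gamma<\gamma''<\gamma'\leq\gamma_0$ and $n_\xi\in E_{\gamma'}$. For arbitrarily large $t$, Lemma \ref{dict} provides $r$ with
$$H(r)\leq e^{(1-\gamma'')t}\quad\text{and}\quad H(r)\,d_{\rm Cyg}(\xi,r)^2<e^{-(1+\gamma'')t}.$$
Then $d_{\rm Cyg}(\xi,r)<H(r)^{-1/(1-\gamma'')}\leq H(r)^{-\tau}$, and $r\to\xi$. So $\xi\in W_\tau$. Letting $\gamma'\to\gamma$ in Theorem \ref{thmJ}, we find that the two dimensions of $W_\tau\cap\M$ are
$$2d-1-2d\gamma=\frac{2d}\tau-1\quad\text{and}\quad2d-2-d\gamma=d-2+\frac d\tau.\qedhere$$
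\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ba} Z. M. Balogh, Size of characteristic sets and functions with prescribed gradient, J. Reine Angew. Math. 564 (2003).
\bibitem{BTW} Z. M. Balogh, J. T. Tyson and B. Warhurst, Sub-Riemannian vs.\ Euclidean dimension comparison and fractal geometry on Carnot groups, Adv. Math. 220 (2009).
\bibitem{B} V. Beresnevich, Rational points near manifolds and metric Diophantine approximation, Ann. of Math. 175 (2012).
\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, Diophantine approximation on planar curves and the distribution of rational points, Ann. of Math. 166 (2007).
\bibitem{BGSV} V. Beresnevich, A. Ghosh, D. Simmons and S. Velani, Diophantine approximation in Kleinian groups: singular, extremal, and bad limit points, arXiv:1610.05964.
\bibitem{BY} V. Beresnevich and L. Yang, Khintchine's theorem and Diophantine approximation on manifolds, Acta Math. 231 (2023).
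\bibitem{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988).
\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, Math. USSR-Izv. 7 (1973).
\bibitem{EMV} M. Einsiedler, G. Margulis and A. Venkatesh, Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces, Invent. Math. 177 (2009).
\bibitem{GR} H. Garland and M. S. Raghunathan, Fundamental domains for lattices in ($\mathbb R$-)rank 1 semisimple Lie groups, Ann. of Math. 92 (1970).
\bibitem{HP} S. Hersonsky and F. Paulin, Diophantine approximation in negatively curved manifolds and in the Heisenberg group, in: Rigidity in dynamics and geometry, Springer, 2002.
\bibitem{H} J.-J. Huang, The density of rational points near hypersurfaces, Duke Math. J. 169 (2020).
\bibitem{KM1} D. Kleinbock and G. Margulis, Bounded orbits of nonquasiunipotent flows on homogeneous spaces, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).
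\bibitem{KM2} D. Kleinbock and G. Margulis, Logarithm laws for flows on homogeneous spaces, Invent. Math. 138 (1999).
\bibitem{KS} D. Kleinbock and N. de Saxc\'e, Rational approximation on quadrics: a simplex lemma and its consequences, arXiv:1808.07070.
\bibitem{LM} E. Lindenstrauss and A. Mohammadi, Polynomial effective density in quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$, Invent. Math. 231 (2023).
\bibitem{LMW} E. Lindenstrauss, A. Mohammadi and Z. Wang, Effective equidistribution for some one parameter unipotent flows, arXiv:2211.11099.
\bibitem{MP} M. V. Meli\'an and D. Pestana, Geodesic excursions into cusps in finite-volume hyperbolic manifolds, Michigan Math. J. 40 (1993).
\bibitem{PR} T. Persson and H. Reeve, A Frostman-type lemma for sets with large intersections, and an application to Diophantine approximation, Proc. Edinb. Math. Soc. 58 (2015).
\bibitem{dS} N. de Saxc\'e, Groupes arithm\'etiques et approximation diophantienne, arXiv:2107.11543.
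\bibitem{Sh} N. Shah, Limiting distributions of curves under geodesic flow on hyperbolic manifolds, Duke Math. J. 148 (2009).
\bibitem{Su} D. Sullivan, Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics, Acta Math. 149 (1982).
\bibitem{V} A. Venkatesh, Sparse equidistribution problems, period bounds and subconvexity, Ann. of Math. 172 (2010).
\bibitem{LY} L. Yang, Effective version of Ratner's equidistribution theorem for $\mathrm{SL}(3,\mathbb R)$, Ann. of Math. 202 (2025).
\bibitem{PY} P. Yang, Equidistribution of expanding translates of curves and Diophantine approximation on matrices, Invent. Math. 220 (2020).
\bibitem{Z} C. Zheng, A shrinking target problem with target at infinity in rank one homogeneous spaces, Monatsh. Math. 189 (2019).
\end{thebibliography}

\end{document}
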